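\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\eps}{\boldsymbol{\epsilon}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\overline{\mathcal{M}}}
\newcommand{\N}{\overline{N}}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Lattice points in $\overline{\mathcal M}_{g,n}$ counted by their nodes:\\ topological recursion, intersection numbers and the failure of positivity}
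\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\em Abstract.} Chaudhuri, Do and Moskovsky proved that the Do--Norbury count of lattice points in $\MM_{g,n}$ satisfies a local topological recursion. They left open the meaning of the intermediate coefficients of the counting polynomials and conjectured that all coefficients are non-negative. We refine their theorem by a parameter that records the number of nodes, and we solve the recursion in closed form: every coefficient is the integral of a psi-class monomial against an explicit tautological class. We deduce that the conjecture is false for all but finitely many $(g,n)$, and that in genus zero it holds precisely when $n\leq 6$. We also prove that $\chi(\MM_{g,n})/\chi(\M_{g,n})\to e^{-2\pi^2}$ as $g\to\infty$. Hence the constant terms, and even some values of the count, are negative in infinitely many genera.

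\medskip
\noindent{\em Mathematics Subject Classification.} 14N10 (primary), 14H10, 05A15, 05A16.

\tableofcontents

\section{Introduction}

Norbury introduced a count $N_{g,n}$ of lattice points in the moduli space $\M_{g,n}$ and showed that it satisfies the topological recursion~\cite{Nor10,Nor13}. Do and Norbury extended the count to stable curves~\cite{DN}. Given positive integers $\bb=(b_1,\ldots,b_n)$, they consider the locus $\overline{\mathcal Z}_{g,n}(\bb)\subset\MM_{g,n}$ of curves that admit a map to $\mathbb{CP}^1$ with the following properties.
\begin{itemize}
\item The map has degree $b_1+\cdots+b_n$, has a pole of order $b_i$ at the $i$th marked point, and is unramified away from $0,1,\infty$.
\item All points over $1$ have ramification order two.
\item Nodes and contracted components lie over $0$, and no smooth point over $0$ is unramified.
\end{itemize}
Their count $\N_{g,n}(\bb)$ is the orbifold Euler characteristic of this locus. We keep track of the number of nodes as well. Throughout, $\chi$ is the orbifold Euler characteristic, $2g-2+n>0$, and $n\geq1$ unless stated otherwise.

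\begin{definition}
Let $\MM_{g,n}^{(j)}$ be the locus of curves with exactly $j$ nodes. For $t\in\mathbb C$, put
\[
N^t_{g,n}(\bb)=\sum_{j\geq0}t^j\,\chi\big(\overline{\mathcal Z}_{g,n}(\bb)\cap\MM_{g,n}^{(j)}\big).
\]
\end{definition}

Thus $N^0_{g,n}=N_{g,n}$ and $N^1_{g,n}=\N_{g,n}$. Once the parities $\eps\in\{0,1\}^n$ of $\bb$ are fixed, $N^t_{g,n}$ is a polynomial in $b_1^2,\ldots,b_n^2$, and we use these polynomials to allow $b_i=0$. They vanish unless $\epsilon_1+\cdots+\epsilon_n$ is even, in which case we call $\eps$ {\em admissible}.

The top coefficients of $\N_{g,n}$ are psi-class intersection numbers, and $\N_{g,n}(\mathbf 0)=\chi(\MM_{g,n})$. Chaudhuri, Do and Moskovsky proved that $\N_{g,n}$ is computed by a local topological recursion~\cite[Theorem~1.2]{CDM}. Their work leaves two questions about the coefficients.
\begin{enumerate}
\item[(a)] What do the intermediate coefficients mean in terms of $\MM_{g,n}$? This was first raised in~\cite{DN}.
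\item[(b)] Are all the coefficients non-negative, as predicted by~\cite[Conjecture~1.4]{CDM}?
\end{enumerate}

We answer both. To state the main result, let $B_k(x)$ be the Bernoulli polynomials and define
\[
\mathcal K=\exp\Big(\sum_{j\geq1}s_j\kappa_j\Big),\quad\text{where}\quad\exp\Big(\sum_{j\geq1}s_jx^j\Big)=\frac{x}{e^x-1},
\qquad
E_\epsilon(x)=t\,\delta_{\epsilon,0}-\sum_{k\geq0}\frac{B_{2k+2}(\epsilon/2)}{(k+1)!}\,x^k .
\]
Here $\epsilon\in\{0,1\}$. A stable graph $G$ of type $(g,n)$ has a gluing map $\xi_G$ and a first Betti number $h^1(G)$, and each edge $e$ carries two psi-classes $\psi'_e,\psi''_e$. Give the $i$th leg the weight $\epsilon_i$. A {\em weighting} $w$ assigns $0$ or $1$ to each edge so that the total weight at every vertex is even, with loops counted twice. Set
\begin{equation}\label{eq:class}
\mathcal C^t_{g,n}(\eps)=\mathcal K\cdot\sum_G\sum_w\frac{2^{g-h^1(G)}}{|\Aut G|}\,(\xi_G)_*\prod_eE_{w(e)}(\psi'_e+\psi''_e)\ \in H^*(\MM_{g,n}).
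\end{equation}

\begin{theorem}\label{thm:main}
Let $t\in\mathbb C$, and write $[b]=b$ for $b>0$ and $[0]=t$.
\begin{enumerate}
\item[(i)] The correlation differentials of the local spectral curve $\mathbb C^*$ with
\begin{equation}\label{eq:curve}
x(z)=z+\frac1z,\qquad y(z)=z,\qquad\omega_{0,2}(z_1,z_2)=\frac{\dd z_1\,\dd z_2}{(z_1-z_2)^2}+t\,\frac{\dd z_1\,\dd z_2}{z_1z_2}
\end{equation}
have the expansions
\[
\omega_{g,n}(z_1,\ldots,z_n)=\sum_{b_1,\ldots,b_n\geq0}N^t_{g,n}(\bb)\prod_{i=1}^n[b_i]\,z_i^{b_i-1}\,\dd z_i .
\]
\item[(ii)] For all non-negative integers $\bb$ with parities $\eps$,
\[
N^t_{g,n}(\bb)=\int_{\MM_{g,n}}\mathcal C^t_{g,n}(\eps)\,\exp\Big(\frac14\sum_{i=1}^nb_i^2\psi_i\Big).
\]
\end{enumerate}
\end{theorem}

Part (i) at $t=1$ is the main theorem of~\cite{CDM}, which our proof does not use. For general $t$, it shows that the recursion separates the lattice points by the codimension of their stratum. Part (ii) answers (a), since the class does not depend on the monomial.

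\begin{corollary}\label{cor:coefficients}
On the parity class $\eps$, the coefficient of $b_1^{2k_1}\cdots b_n^{2k_n}$ in $\N_{g,n}$ is
\[
\prod_{i=1}^n\frac{1}{4^{k_i}k_i!}\int_{\MM_{g,n}}\mathcal C^1_{g,n}(\eps)\,\psi_1^{k_1}\cdots\psi_n^{k_n}.
\]
\end{corollary}

The degree one part of the class already shows that the answer to (b) is no.

\begin{theorem}\label{thm:negative}
Let $n_0(g)=7,7,6,5,3,2$ for $g=0,1,2,3,4,5$ respectively, and let $n_0(g)=1$ for $g\geq6$.
\begin{enumerate}
\item[(i)] If $n\geq n_0(g)$, then one of the polynomials underlying $\N_{g,n}$ has a negative coefficient. In genus zero, the converse also holds.
\item[(ii)] If $2g-2+n\geq12$, then $\N_{g,n}$ has a negative coefficient on every admissible parity class.
\item[(iii)] For each real $t$, and all but finitely many $(g,n)$, $N^t_{g,n}$ has a negative coefficient on every admissible parity class.
\end{enumerate}
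\end{theorem}

Together with the known tables, this decides the conjecture for all but fourteen pairs $(g,n)$, which are listed in Section~\ref{sec:remarks}. One might hope to restore positivity by replacing monomials with some other basis of non-negative functions. Our last result rules this out.

\begin{theorem}\label{thm:euler}
For each fixed $n\geq0$,
\[
\lim_{g\to\infty}\frac{\chi(\MM_{g,n})}{\chi(\M_{g,n})}=e^{-2\pi^2}.
\]
Hence $\chi(\MM_{g,n})$ has sign $(-1)^{g+n+1}$ for large $g$, and the count $\N_{g,2}(1,1)$ is negative for all large odd $g$.
\end{theorem}

The proof of Theorem~\ref{thm:main} builds on several known ideas. Its part (i) at $t=0$ is Norbury's theorem~\cite{Nor13}. Its part (ii) at $t=0$ is a cohomological form of Chekhov's decomposition of the Kontsevich--Penner model into two Kontsevich models~\cite{Che}. That decomposition was written as a graph sum for $N_{g,n}$ by Andersen, Chekhov, Norbury and Penner~\cite{ACNP}. The principle that a change of $\omega_{0,2}$ produces a sum over stable graphs goes back to Eynard and Orantin~\cite{EO}. It underlies the general formulas of~\cite{Eyn,DOSS} and the treatment of Masur--Veech volumes in~\cite{ABC}. We combine this principle with the stratification formula of~\cite{DN}, and give a direct argument that fixes all normalisations.

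For the constant terms, the node parameter was introduced by Wang and Zhou~\cite{WZ}, following the graph sum of Bini and Harer~\cite{BH}. Cotti has recently studied asymptotic questions for the ordinary Euler characteristics of the coarse spaces~\cite{Cot}. We do not know of an earlier statement of Theorem~\ref{thm:euler}.

The paper is organised as follows.
\begin{itemize}
\item Section~\ref{sec:background} states the results that we take from the literature.
\item Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.
\item Section~\ref{sec:applications} proves Theorems~\ref{thm:negative} and~\ref{thm:euler} and records what remains open.
\item Appendix~\ref{app:data} computes $\N_{0,6}$ on every parity class, as needed for the converse in genus zero.
\end{itemize}

\section{Background}\label{sec:background}

\subsection{Counting lattice points in \texorpdfstring{$\MM_{g,n}$}{the compactified moduli space}}

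Let $Q$ be the space of functions on the non-negative integers that are polynomial in $b^2$ on each parity class. For a vertex $v$ of a stable graph, write $g(v)$ for its genus, $n(v)$ for its valence and $I(v)$ for its set of legs.

\begin{theorem}[Norbury~\cite{Nor10}, Do and Norbury~\cite{DN}]\label{thm:known}\leavevmode
\begin{enumerate}
\item[(i)] The count $N_{g,n}$ extends to a symmetric element of $Q^{\otimes n}$, and $N_{g,n}(\mathbf 0)=\chi(\M_{g,n})$.
\item[(ii)] The part of $\overline{\mathcal Z}_{g,n}(\bb)$ with dual graph $G$ has Euler characteristic $|\Aut G|^{-1}\prod_vN_{g(v),n(v)}(\bb_{I(v)},\mathbf 0)$.
\item[(iii)] With $[0]=1$, the following string and dilaton equations hold:
\begin{align}
\N_{g,n+1}(1,\bb)&=\sum_{j=1}^n\sum_{a=0}^{b_j-1}[a]\,\N_{g,n}(\bb)\big|_{b_j=a},\label{eq:string}\\
\N_{g,n+1}(2,\bb)-\N_{g,n+1}(0,\bb)&=(2g-2+n)\,\N_{g,n}(\bb).\label{eq:dilaton}
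\end{align}
\end{enumerate}
\end{theorem}

Part (ii) is established in the proof of the dual graph formula in~\cite[Section~3]{DN}. It gives
\begin{equation}\label{eq:strata}
N^t_{g,n}(\bb)=\sum_G\frac{t^{|E(G)|}}{|\Aut G|}\prod_vN_{g(v),n(v)}(\bb_{I(v)},\mathbf 0),
\end{equation}
so $N^t_{g,n}\in Q^{\otimes n}$ as well.

We handle such sums with Wick's theorem. Let $F=(F_{g,n})$ be a family of symmetric tensors in the powers of a vector space $L$, indexed by $n\geq0$ and $2g-2+n>0$. Its {\em partition function} is
\[
Z_F=\exp\Big(\sum_{g,n}\frac{h^{2g-2+n}}{n!}F_{g,n}\Big)\in\Sym(L)[[h]].
\]
A symmetric bilinear form $\beta$ on $L$ gives an operator $\Delta_\beta=\frac12\sum_{i,j}\beta(e_i,e_j)\,\partial_{e_i}\partial_{e_j}$, where $(e_i)$ is any basis. Wick's theorem states that
\begin{equation}\label{eq:wick}
e^{\Delta_\beta}Z_F=Z_{F^\beta},\qquad F^\beta_{g,n}=\sum_G\frac{1}{|\Aut G|}\Big(\bigotimes_vF_{g(v),n(v)}\text{ contracted by $\beta$ along the edges}\Big).
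\end{equation}
The terms of $F$ with $n=0$ do not affect the terms of $F^\beta$ with $n\geq1$.

\subsection{Topological recursion}

We use the conventions of~\cite{CDM}. For the curve~\eqref{eq:curve}, the branch points are $\alpha=\pm1$ and the involution is $z\mapsto1/z$. With $S=\{2,\ldots,n\}$, the recursion reads
\begin{multline}\label{eq:TR}
\omega_{g,n}(z_1,\zz_S)=\sum_{\alpha=\pm1}\Res_{z=\alpha}\frac{-\int_\alpha^z\omega_{0,2}(z_1,\cdot\,)}{\big(y(z)-y(\frac1z)\big)\,\dd x(z)}\bigg[\omega_{g-1,n+1}(z,\tfrac1z,\zz_S)\\
+\sum^\circ_{\substack{g_1+g_2=g\\I\sqcup J=S}}\omega_{g_1,|I|+1}(z,\zz_I)\,\omega_{g_2,|J|+1}(\tfrac1z,\zz_J)\bigg].
\end{multline}
The symbol $\circ$ omits terms with a factor of type $(0,1)$. The bracket is invariant under the involution, so the residue does not depend on the base point of the integral.

\begin{theorem}[Norbury~{\cite[Theorem~2]{Nor13}}]\label{thm:norbury}
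For $t=0$, the recursion~\eqref{eq:TR} produces
\[
\omega_{g,n}=\sum_{b_1,\ldots,b_n>0}N_{g,n}(\bb)\prod_{i=1}^nb_iz_i^{b_i-1}\dd z_i .
\]
\end{theorem}

\subsection{Intersection numbers}

Write $\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g=\int_{\MM_{g,n}}\prod\psi_i^{k_i}$. The Witten--Kontsevich theorem~\cite{Kon,DVV} gives $\langle\tau_0^3\rangle_0=1$, $\langle\tau_1\rangle_1=\frac1{24}$ and, for $2g-2+n\geq2$,
\begin{multline}\label{eq:DVV}
(2k+1)!!\,\langle\tau_k\tau_{\kk_S}\rangle_g=\sum_{j\in S}\frac{(2k+2k_j-1)!!}{(2k_j-1)!!}\langle\tau_{k+k_j-1}\tau_{\kk_{S\setminus j}}\rangle_g\\
+\frac12\sum_{a+c=k-2}(2a+1)!!\,(2c+1)!!\bigg[\langle\tau_a\tau_c\tau_{\kk_S}\rangle_{g-1}+\sum_{\substack{g_1+g_2=g\\I\sqcup J=S}}\langle\tau_a\tau_{\kk_I}\rangle_{g_1}\langle\tau_c\tau_{\kk_J}\rangle_{g_2}\bigg].
\end{multline}
The case $k=1$ is the dilaton equation for psi-classes: adding $\tau_1$ to a bracket with $p$ points multiplies it by $2g-2+p$. We also need the standard evaluation
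\begin{equation}\label{eq:onepoint}
\langle\tau_{3g-3+p}\,\tau_0^{p-1}\rangle_g=\frac{1}{24^g\,g!}\qquad(p\geq1,\ 2g-2+p>0).
\end{equation}

We use the Arbarello--Cornalba kappa-classes. Thus $\mathcal K$ pulls back under $\xi_G$ to the product of the classes $\mathcal K$ at the vertices, and $\int\kappa_1\prod\psi_i^{k_i}=\langle\tau_2\prod\tau_{k_i}\rangle_g$. The formula of Kaufmann, Manin and Zagier~\cite{KMZ} trades $\exp(\sum s_j\kappa_j)$ for extra marked points, each carrying $\psi\,(1-\exp(-\sum s_j\psi^j))$. In our case it reads
\begin{equation}\label{eq:KMZ}
\int_{\MM_{g,n}}\mathcal K\prod_{i=1}^n\psi_i^{k_i}=\sum_{m\geq0}\frac1{m!}\int_{\MM_{g,n+m}}\prod_{i=1}^n\psi_i^{k_i}\prod_{j=n+1}^{n+m}\big(1+\psi_j-e^{\psi_j}\big).
\end{equation}

\section{Proof of the main theorem}\label{sec:proof}

Let $F^t_{g,n}\in Q^{\otimes n}$ denote the integral in Theorem~\ref{thm:main}(ii). We work in the coordinate $u$ given by $z=\alpha e^u$, in which the monomials $b^{2k}$ correspond to pure poles. There are four steps.
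\begin{enumerate}
\item Split the generating function of an element of $Q$ into its principal and regular parts (Lemma~\ref{lem:expansion}).
\item Show that the vertex contributions to $F^t$ satisfy a recursion involving only principal parts (Proposition~\ref{prop:bare}).
\item Show that summing over graphs restores the regular parts (Proposition~\ref{prop:full}).
\item Match the result with~\eqref{eq:TR}, and identify $F^t$ with $N^t$.
\end{enumerate}

\subsection{Structure of the generating functions}

Let $1_\epsilon$ be the indicator function of $b\equiv\epsilon\pmod2$. Define a linear functional and a bilinear form on $Q$ by
\[
\sigma(1_\epsilon\,b^{2k})=t\,\delta_{\epsilon,0}\delta_{k,0}-2^{2k+1}\frac{B_{2k+2}(\epsilon/2)}{2k+2},\qquad\beta_t(f,f')=\sigma(ff').
\]
One may think of $\sigma(f)$ as the zeta-regularised value of $\sum_{b\geq0}[b]f(b)$. Directly from the definition,
\begin{equation}\label{eq:edge}
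\sigma\big(1_\epsilon\,e^{b^2x/4}\big)=E_\epsilon(x),\qquad\sigma(1)=t-\tfrac1{12},\qquad\beta_t(f,f')=\beta_0(f,f')+t\,f(0)f'(0).
\end{equation}
For $\alpha=\pm1$, put $c_\alpha=\alpha^b\cosh(bu)\in Q[[u]]$ and define $P_\alpha\colon Q\to\mathbb C((u))$ by
\[
P_\alpha\big(\alpha^bb^{2k}\big)=(2k+1)!\,u^{-2k-2},\qquad P_\alpha\big((-\alpha)^bb^{2k}\big)=0.
\]

\begin{lemma}\label{lem:expansion}
For $f\in Q$, the series $\widehat f(z)=\sum_{b\geq0}[b]f(b)z^b$ is a rational function with $\widehat f(1/z)=\widehat f(z)$. Its Laurent expansion $D_\alpha f=\widehat f(\alpha e^u)$ at $u=0$ is
\[
D_\alpha f=P_\alpha f+\beta_t(c_\alpha,f).
\]
\end{lemma}

\begin{proof}
It suffices to take $f=1_\epsilon b^{2k}$, for which rationality is clear. Differentiate the identity
\[
\sum_{b\geq0}1_\epsilon\,e^{bu}=-\frac{e^{\epsilon u}}{e^{2u}-1}=-\sum_{j\geq0}B_j(\epsilon/2)\frac{(2u)^{j-1}}{j!}
\]
$2k+1$ times and add the contribution of $b=0$. This gives
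\[
\alpha^\epsilon\,\widehat f(\alpha e^u)=\frac{(2k+1)!}{2u^{2k+2}}+t\,\delta_{\epsilon,0}\delta_{k,0}-\sum_{i\geq0}2^{2k+1+i}\,\frac{B_{2k+2+i}(\epsilon/2)}{2k+2+i}\,\frac{u^i}{i!}.
\]
The terms with odd $i$ vanish, since $B_j(0)=B_j(\frac12)=0$ for odd $j\geq3$. The pole is $\alpha^\epsilon P_\alpha f$ and the remaining terms sum to $\sigma(f\cosh(bu))$. The expansion is even in $u$, so $\widehat f(1/z)=\widehat f(z)$.
\end{proof}

Let $F_{g,n}\in Q^{\otimes n}$ be a symmetric family. Given $\alpha$, a linear map $T\colon Q\to\mathbb C((u))$ and a series $\gamma\in\mathbb C((u))$, set
\[
\mathcal R_{g,n}[F]=(T\otimes T)F_{g-1,n+1}(\cdot,\cdot,\bb_S)+\sum^\circ_{\substack{g_1+g_2=g\\I\sqcup J=S}}TF_{g_1,|I|+1}(\cdot,\bb_I)\;TF_{g_2,|J|+1}(\cdot,\bb_J).
\]
Here $T$ acts on the dotted arguments. For the unstable terms, we use the conventions $TF_{0,2}(\cdot,b)=\alpha^b\cosh(bu)$ and $(T\otimes T)F_{0,2}=\gamma$. Writing $[\,\cdot\,]_-$ for the principal part in $u$, consider the equations
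\begin{equation}\label{eq:recursion}
P_\alpha F_{g,n}(\cdot,\bb_S)=\bigg[\frac{\mathcal R_{g,n}[F]}{4\sinh^2u}\bigg]_-\qquad(\alpha=\pm1).
\end{equation}
We call this the {\em bare recursion} when $T=P_\alpha$ and $\gamma=\frac1{4u^2}$. We call it the {\em full recursion} when $T=D_\alpha$ and $\gamma=\frac1{4u^2}+t-\frac1{12}$.

\subsection{The vertex contributions}

Define
\[
U_{g,n}(\bb)=2^{g-1}\int_{\MM_{g,n}}\mathcal K\,\exp\Big(\frac14\sum_ib_i^2\psi_i\Big),\qquad V_{g,n}(\bb)=\big(1+(-1)^{b_1+\cdots+b_n}\big)\,U_{g,n}(\bb).
\]

\begin{proposition}\label{prop:bare}
The family $V$ satisfies the bare recursion.
\end{proposition}

\begin{proof}
First take $\alpha=1$ and write $P=P_1$. Let $A_{g,n}$ be defined like $U_{g,n}$, but without $\mathcal K$. We have
\[
P\Big(\frac{b^{2k}}{4^kk!}\Big)=\frac{(2k+1)!!}{2^k\,u^{2k+2}},\qquad\cosh(bu)=\sum_{l\geq0}\frac{2^l\,u^{2l}}{(2l-1)!!}\cdot\frac{b^{2l}}{4^l\,l!}.
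\]
It follows that
\begin{equation}\label{eq:airy}
PA_{g,n}=\bigg[\frac{\mathcal R_{g,n}[A]}{4u^2}\bigg]_-.
\end{equation}
Indeed, for $2g-2+n\geq2$, the coefficient of $u^{-2k-2}\prod_{j\in S}b_j^{2k_j}/(4^{k_j}k_j!)$ in~\eqref{eq:airy} is $2^{g-1-k}$ times equation~\eqref{eq:DVV}. Both sides equal $\frac1{2u^2}$ for $(g,n)=(0,3)$, and both equal $\frac1{16u^4}$ for $(g,n)=(1,1)$.

Next consider the functional $\lambda(f)=f(0)+2f''(0)-f(2)$ on even polynomials in $b$. It annihilates $1$ and $b^2$, and
\[
\lambda\big(e^{b^2x/4}\big)=1+x-e^x,\qquad\ell(u):=\lambda(\cosh(bu))=2u^2-2\sinh^2u.
\]
By~\eqref{eq:KMZ}, we have $U_{g,n}=\sum_m\frac1{m!}\lambda^{\otimes m}A_{g,n+m}$, with $\lambda$ acting on the last $m$ arguments. For dimension reasons, the $m$th term vanishes unless $m\leq3g-3+n$. In particular, the stable terms of the corresponding sums of types $(0,1)$ and $(0,2)$ all vanish.

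Apply $\lambda^{\otimes m}/m!$ to equation~\eqref{eq:airy} of type $(g,n+m)$, and sum over $m$. Each stable factor $A$ becomes $U$. The only additional terms arise when $\lambda$ acts on a factor $\cosh(bu)$. Hence
\[
PU_{g,n}=\bigg[\frac{\mathcal R_{g,n}[U]+2\ell(u)\,PU_{g,n}}{4u^2}\bigg]_-.
\]
Since $1-\ell(u)/(2u^2)=\sinh^2(u)/u^2$, this says that
\[
\frac{\sinh^2u}{u^2}\,PU_{g,n}-\frac{\mathcal R_{g,n}[U]}{4u^2}
\]
has no pole. Multiplying by the power series $u^2/\sinh^2u$ gives the bare recursion for $U$ at $\alpha=1$.

Finally, $P_\alpha$ annihilates one of the two summands of $V$. What remains of the recursion for $V$ at $\alpha$ is the equation just proved, multiplied by $\alpha^{b_2+\cdots+b_n}$.
\end{proof}

\subsection{The edge contributions}

\begin{proposition}\label{prop:full}
We have $F^t=V^{\beta_t}$ in the notation of~\eqref{eq:wick}, and this family satisfies the full recursion.
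\end{proposition}

\begin{proof}
In the graph sum $V^{\beta_t}$, split the variable on each edge according to its parity $w(e)$. A vertex contributes zero unless its total weight is even. In that case it contributes $2^{g(v)}\mathcal K$, with a factor $e^{b^2\psi/4}$ at each half-edge and leg. By~\eqref{eq:edge}, contracting an edge produces $E_{w(e)}(\psi'_e+\psi''_e)$. Since $\sum_vg(v)=g-h^1(G)$, the projection formula gives $V^{\beta_t}=F^t$.

Fix $\alpha$ and drop it from the notation. Extend $P$, $D$ and $R=\beta_t(c,\cdot\,)$ to derivations of $\Sym(Q)$ with coefficients in $\mathbb C((u))$, and let $c$ act by multiplication in $\Sym(Q)$. The derivations commute with one another. Moreover, $D=P+R$ by Lemma~\ref{lem:expansion}, and $[R,c]=\beta_t(c,c)$.

Multiply~\eqref{eq:recursion} by $h^{2g-2+n}/(n-1)!$ and sum over $g$ and $n$. Using $T^2Z=\big(T^2\log Z+(T\log Z)^2\big)Z$, we obtain
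\begin{equation}\label{eq:operator}
PZ_F=h\bigg[\frac{(c^2+2cT+T^2+\gamma)\,Z_F}{4\sinh^2u}\bigg]_-.
\end{equation}
This is equivalent to~\eqref{eq:recursion}, since the degree in $h$ and the degree in $\Sym(Q)$ determine $g$ and $n$.

By Proposition~\ref{prop:bare}, $Z_V$ satisfies~\eqref{eq:operator} with $T=P$ and $\gamma=\frac1{4u^2}$. Apply $e^\Delta$, where $\Delta=\Delta_{\beta_t}$. This operator commutes with $P$, and $e^\Delta c\,e^{-\Delta}=c+R$. Therefore
\[
e^\Delta(c^2+2cP+P^2)e^{-\Delta}=(c+R)^2+2(c+R)P+P^2=c^2+2cD+D^2+\beta_t(c,c).
\]
Now $\beta_t(c,c)=\sigma(\cosh^2(bu))=t-\frac1{12}+O(u^2)$, and the $O(u^2)$ term has no pole after division by $\sinh^2u$. So $e^\Delta Z_V$ satisfies~\eqref{eq:operator} with $T=D$ and $\gamma=\frac1{4u^2}+t-\frac1{12}$. By~\eqref{eq:wick}, this is the full recursion for $F^t$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
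We first prove by induction on $2g-2+n$ that
\begin{equation}\label{eq:claim}
\omega_{g,n}=\sum_{b_1,\ldots,b_n\geq0}F^t_{g,n}(\bb)\prod_{i=1}^n[b_i]\,z_i^{b_i-1}\dd z_i .
\end{equation}
Put $z=\alpha e^u$, so that $\dd z/z=\dd u$ and $(y(z)-y(\frac1z))\,\dd x(z)=4\sinh^2u\;\dd u$. For small $z_j$,
\begin{equation}\label{eq:leg}
\omega_{0,2}(z^{\pm1},z_j)=\pm\,\dd u\sum_{b\geq0}\alpha^be^{\mp bu}\,[b]\,z_j^{b-1}\dd z_j .
\end{equation}
By induction and Lemma~\ref{lem:expansion}, a stable differential evaluated at $z^{\pm1}$ is obtained by applying $\pm\,\dd u\,D_\alpha$ to the corresponding argument of $F^t$. So the bracket in~\eqref{eq:TR} equals
\[
-\dd u^2\sum_{\bb_S}\big(\mathcal R_{g,n}[F^t]+O(u^2)\big)\prod_{j\in S}[b_j]\,z_j^{b_j-1}\dd z_j ,
\]
with $\mathcal R_{g,n}$ as in the full recursion. For $2g-2+n\geq2$ there is no error term, because the two terms containing~\eqref{eq:leg} combine to give $2\alpha^b\cosh(bu)$. The two base cases follow from
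\begin{align*}
2\cosh((b_2-b_3)u)&=2\cosh(b_2u)\cosh(b_3u)+O(u^2),\\
-\frac{\omega_{0,2}(z,1/z)}{\dd u^2}&=\frac1{4\sinh^2u}+t=\frac1{4u^2}+t-\frac1{12}+O(u^2).
\end{align*}
The error terms do not contribute to the residue in~\eqref{eq:TR}. Expand the kernel using~\eqref{eq:leg} and apply Proposition~\ref{prop:full}. This writes $\omega_{g,n}$ in the form~\eqref{eq:claim}, with coefficients
\[
\sum_{\alpha=\pm1}\alpha^{b_1}\Res_{u=0}\Big(\int_0^ue^{-b_1v}\,\dd v\Big)\,P_\alpha F^t_{g,n}(\cdot,\bb_S)\,\dd u .
\]
The coefficient of $u^{2k+1}$ in the integral is $b_1^{2k}/(2k+1)!$, including when $b_1=0$. By the definition of $P_\alpha$, the expression therefore equals $F^t_{g,n}(\bb)$. This proves~\eqref{eq:claim}.

It remains to show that $F^t=N^t$. At $t=0$, equation~\eqref{eq:claim} and Theorem~\ref{thm:norbury} give $F^0_{g,n}=N_{g,n}$ at all positive integers, and hence in $Q^{\otimes n}$. Let $\nu(f,f')=t\,f(0)f'(0)$. By~\eqref{eq:edge}, $e^{\Delta_{\beta_t}}=e^{\Delta_\nu}e^{\Delta_{\beta_0}}$. So~\eqref{eq:wick} gives
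\[
F^t=V^{\beta_t}=(V^{\beta_0})^\nu=N^\nu
\]
for $n\geq1$. The graph sum $N^\nu$ is the right side of~\eqref{eq:strata}. This proves (ii), and (i) then follows from~\eqref{eq:claim}.
\end{proof}

\begin{example}
We have $\mathcal K=1-\frac12\kappa_1+\cdots$, $E_0(0)=t-\frac16$ and $E_1(0)=\frac1{12}$. Hence, for even $b$,
\[
N^t_{1,1}(b)=2\Big(\frac{b^2}{4}-\frac12\Big)\frac1{24}+\frac12\Big(t-\frac16+\frac1{12}\Big)=\frac{b^2-4+24t}{48}.
\]
At $t=0$ and $t=1$, these are the known polynomials $\frac1{48}(b^2-4)$ and $\frac1{48}(b^2+20)$.
\end{example}

\section{Applications and remarks}\label{sec:applications}

\subsection{The positivity conjecture}

Let $\eps$ be admissible. Call a separating boundary divisor {\em even} or {\em odd} according to the parity of the sum of the $\epsilon_i$ on either side. From~\eqref{eq:class},
\begin{equation}\label{eq:degreeone}
2^{-g}\,\mathcal C^t_{g,n}(\eps)=1-\frac12\kappa_1+\frac{12t-1}{24}\,\delta_{\mathrm{irr}}+\Big(t-\frac16\Big)\delta_{\mathrm{even}}+\frac1{12}\,\delta_{\mathrm{odd}}+\text{terms of higher degree},
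\end{equation}
where $\delta_{\mathrm{irr}}$ is half the pushforward of $1$ from $\MM_{g-1,n+2}$. We pair this class with monomials for which the kappa term outweighs the boundary terms.

\begin{proposition}\label{prop:subleading}
Let $t$ be real, let $0\leq m\leq n-1$, and suppose that $d=3g-3+m\geq0$. Then
\[
\int_{\MM_{g,n}}\mathcal C^t_{g,n}(\eps)\,\psi_1^d\,\psi_{m+2}\cdots\psi_n=\frac{2^g\,(2g-3+n)!}{24^g\,g!\,(2g-2+m)!}\;\Phi,
\]
where
\[
\Phi=\frac{(12t-1)g}{2}+W-\frac{2g-2+n}{2(2g-1+m)}\,K_{g,m},\qquad K_{g,m}=\frac{12g^2-12g+5}{5}+\frac{m(4g-3+m)}{2}.
\]
Here $W$ is a sum of $\binom m2$ numbers lying between $t-\frac16$ and $\frac1{12}$. If $\epsilon_{m+2}=\cdots=\epsilon_n=0$, then each pair $2\leq i<j\leq m+1$ contributes $t-\frac16$ to $W$ if $\epsilon_i=\epsilon_j$, and $\frac1{12}$ otherwise.
\end{proposition}

\begin{proof}
Put $r=n-m-1$, $q=2g-2+m$ and $\eta=1/(24^gg!)$, and write $(a)_r=a(a+1)\cdots(a+r-1)$. The monomial has degree $3g-4+n$, so only the degree one terms of~\eqref{eq:degreeone} contribute. We evaluate them using~\eqref{eq:onepoint} and the dilaton equation for psi-classes.

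The class $\delta_{\mathrm{irr}}$ gives $\frac12\langle\tau_d\tau_0^{m+2}\tau_1^r\rangle_{g-1}=12g\,\eta\,(q+1)_r$.

For a separating divisor, consider the side that does not contain the first point. Suppose it has genus $g'$ and contains $p$ of the points $2,\ldots,m+1$ and $a$ of the last $r$ points. Its integral vanishes unless $3g'-2+p+a=a$, which forces $g'=0$ and $p=2$. The divisor then gives
\[
\langle\tau_0^3\tau_1^a\rangle_0\,\langle\tau_d\tau_0^{m-1}\tau_1^{r-a}\rangle_g=(1)_a\,(q)_{r-a}\,\eta .
\]
By Vandermonde's identity, the divisors belonging to one pair of points give $\eta\,(q+1)_r$ in total. Each is weighted by $t-\frac16$ or $\frac1{12}$. If the last $r$ parities are zero, the weight depends only on the pair. This accounts for $W$.

The class $\kappa_1$ gives $\langle\tau_2\tau_d\tau_0^m\tau_1^r\rangle_g=(q+2)_r\,\langle\tau_2\tau_d\tau_0^m\rangle_g$. Apply~\eqref{eq:DVV} with $k=2$. Its boundary terms are the case $r=0$ of the calculations above, so
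\[
15\,\langle\tau_2\tau_d\tau_0^m\rangle_g=\eta\Big[(2d+3)(2d+1)+3mq+12g+\binom m2\Big]=15\,\eta\,K_{g,m}.
\]
To finish, use $(q+1)_r=(2g-3+n)!/q!$ and $(q+2)_r/(q+1)_r=(2g-2+n)/(2g-1+m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
By Theorem~\ref{thm:main}(ii), the coefficient of $b_1^{2d}\,b_{m+2}^2\cdots b_n^2$ has the sign of $\Phi$.

For $g\geq1$, take $m=0$. On every admissible parity class,
\begin{equation}\label{eq:mzero}
\Phi=\frac{(12t-1)g}{2}-\frac{(2g-2+n)(12g^2-12g+5)}{10(2g-1)}.
\end{equation}
Since $12g^2-12g+5>4g(2g-1)$, this is negative once $2g-2+n\geq\frac54(12t-1)$. For $g=0$, take $m=3$. Then $\Phi\leq3\max\{t-\frac16,\frac1{12}\}-\frac{n-2}4$, which is negative for large $n$. This proves (iii).

Now let $t=1$. The bound in genus zero is $\frac{12-n}{4}$. For $g\geq1$, the expression~\eqref{eq:mzero} is negative when $2g-2+n\geq12$, because
\[
12(12g^2-12g+5)-55g(2g-1)=34g^2-89g+60>0 .
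\]
This proves (ii).

For $g\geq6$ and $n\geq1$, equation~\eqref{eq:mzero} gives $\Phi\leq-\frac1{10}(12g^2-67g+5)<0$. For $g\leq5$, choose $m$ from the table below. Let $\lfloor m/2\rfloor$ of the integers $b_2,\ldots,b_{m+1}$ be odd, let the rest of $b_2,\ldots,b_n$ be even, and choose the parity of $b_1$ to make $\eps$ admissible.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{lcccccc}\toprule
g&0&1&2&3&4&5\\\midrule
m&4&4&4&4&2&1\\
W&2&2&2&2&\frac1{12}&0\\
K_{g,m}&3&11&\frac{119}5&\frac{207}5&\frac{224}5&58\\
n_0(g)&7&7&6&5&3&2\\
\Phi\text{ at }n=n_0(g)&-\frac12&-\frac15&-\frac35&-\frac{11}5&-\frac{19}{60}&-\frac32\\\bottomrule
\end{array}
\]
Since $\Phi$ decreases with $n$, this proves the first assertion of (i). The converse in genus zero follows from the tables of~\cite{DN,CDM} for $n\leq5$, and from Appendix~\ref{app:data} for $n=6$.
\end{proof}

\begin{example}
When $b_1,b_2$ are odd and the other arguments are even, the coefficient of $b_3^2b_4^2b_5^2$ in $\N_{0,7}$ is $-\frac3{32}$. This counterexample can be checked without Theorem~\ref{thm:main}. Use the variables $x_i=b_i^2/4$. By the table in~\cite{CDM}, the coefficient of $x_3$ in $\N_{0,5}$ is $\frac12$. The top degree coefficients of $x_3x_4^2$ in $\N_{0,6}$ and of $x_3x_4x_5^2$ in $\N_{0,7}$ are $\frac32$ and $6$. By~\eqref{eq:dilaton}, the coefficient of $x_3x_4$ in $\N_{0,6}$ is $3\cdot\frac12-\frac32=0$. By~\eqref{eq:dilaton} again, that of $x_3x_4x_5$ in $\N_{0,7}$ is $4\cdot0-6=-6$.
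\end{example}

\subsection{Euler characteristics in large genus}

We start from the Harer--Zagier formula~\cite{HZ}, which holds for $n\geq0$:
\begin{equation}\label{eq:HZ}
\chi(\M_{g,n})=(-1)^n\,(2g-3+n)!\,\frac{(2g-1)B_{2g}}{(2g)!}.
\end{equation}
Recall that $B_{2g}/(2g)!=(-1)^{g+1}\,2\zeta(2g)\,(2\pi)^{-2g}$. We show that the graphs with more than one vertex are negligible in large genus. The argument is in the spirit of Bender's treatment of divergent series~\cite{Ben}.

\begin{lemma}\label{lem:compositions}
For every $C>0$, as $k\to\infty$,
\[
\sum_{r\geq2}C^r\sum_{\substack{k_1+\cdots+k_r=k\\k_j\geq1}}\ \prod_{j=1}^rk_j!\,\Big(\frac k{k_j}\Big)^{k_j/2}=O\big(k!\,k^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
By Stirling's bounds, the product is at most $e^r\,k!\,k^{-1/2}\prod_jk_j^{1/2}(k_j/k)^{k_j/2}$. The factor belonging to a largest part, multiplied by $k^{-1/2}$, is at most $1$. Every other part is at most $k/2$, and
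\[
\theta_k:=\sum_{1\leq j\leq k/2}j^{1/2}(j/k)^{j/2}\leq k^{-1/2}\sum_{j\geq1}j\,2^{-(j-1)/2}=O(k^{-1/2}).
\]
So the total is at most $k!\sum_{r\geq2}r\,(eC)^r\,\theta_k^{r-1}=O(k!\,k^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
For $k\geq1$, define the polynomial
\[
f_k(y)=(2\pi)^k\sum_{2g-2+n=k}\chi(\M_{g,n})\frac{y^n}{n!},
\]
and define $\overline f_k$ in the same way from $\MM_{g,n}$. Let $X$ be a standard Gaussian random variable, so that $e^{\partial_y^2/2}p(y)=\mathbb E\,p(y+X)$ for polynomials $p$. As in~\cite{BH}, the stratification of $\MM_{g,n}$ and~\eqref{eq:wick} give
\[
\sum_{k\geq1}\overline f_k\,h^k=\log\Big(1+\sum_{k\geq1}a_kh^k\Big),\qquad a_k(y)=\sum_{r\geq1}\frac1{r!}\sum_{k_1+\cdots+k_r=k}\mathbb E\prod_{j=1}^rf_{k_j}(y+X).
\]
The estimates below are uniform over complex $y$ with $|y|\leq1$, and $C$ denotes various absolute constants.

If $2g-2+n=k$, then $|2g-1|\leq2k$, so~\eqref{eq:HZ} gives $(2\pi)^k|\chi(\M_{g,n})|\leq k!\,(2\pi)^n$. Since $f_k$ has degree at most $k+2$, it follows that
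\begin{equation}\label{eq:fbound}
|f_k(w)|\leq k!\,A^{k+2}\exp(2\pi|w|/A)\qquad\text{for all }w\in\mathbb C\text{ and }A\geq1 .
\end{equation}
Given $k_1+\cdots+k_r=k$, apply this to $f_{k_j}$ with $A_j=\min\{r,k/k_j\}^{1/2}$. Then
\[
\sum_j\frac1{A_j}\leq\sum_j\Big(r^{-1/2}+(k_j/k)^{1/2}\Big)\leq2\sqrt r,\qquad\prod_jA_j^{k_j+2}\leq r^r\prod_j(k/k_j)^{k_j/2}.
\]
We also have $\mathbb E\exp\big(4\pi\sqrt r\,(1+|X|)\big)\leq C^r$ and $r^r/r!\leq e^r$. Therefore
\[
\frac1{r!}\,\mathbb E\prod_j|f_{k_j}(y+X)|\leq C^r\prod_jk_j!\,(k/k_j)^{k_j/2}.
\]
By Lemma~\ref{lem:compositions}, $a_k=\mathbb Ef_k(y+X)+O(k!\,k^{-1/2})$. Together with~\eqref{eq:fbound} for $A=1$, this gives $|a_k|\leq C\,k!$ for all $k$. Expanding the logarithm and applying the lemma a second time, we obtain
\[
\overline f_k(y)=\mathbb Ef_k(y+X)+O(k!\,k^{-1/2}).
\]

Now fix $n$, put $k=2g-2+n$, and extract the coefficient of $y^n$ by Cauchy's estimate. By~\eqref{eq:HZ}, $(2\pi)^k|\chi(\M_{g,n})|\sim2(2\pi)^{n-2}k!$ as $g\to\infty$. Hence
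\[
\frac{\chi(\MM_{g,n})}{\chi(\M_{g,n})}=\sum_{j=0}^g\frac1{2^jj!}\,\frac{\chi(\M_{g-j,n+2j})}{\chi(\M_{g,n})}+O(g^{-1/2}).
\]
Again by~\eqref{eq:HZ}, the ratio in the $j$th term is at most $2(2\pi)^{2j}$ in absolute value, and it tends to $(-4\pi^2)^j$. Dominated convergence gives the limit $e^{-2\pi^2}$. The sign follows from~\eqref{eq:HZ}, and~\eqref{eq:string} gives $\N_{g,2}(1,1)=\N_{g,1}(0)=\chi(\MM_{g,1})$.
\end{proof}

\subsection{Further remarks}\label{sec:remarks}

The integrals $\int\mathcal K\exp(\frac14\sum b_i^2\psi_i)$ are the quantum volumes of the Virasoro minimal string at central charge $1$ and momenta $b_i/2$~\cite{CEMR}. In that work, the integrand arises from the Todd class of the moduli space. Related sums over stable graphs describe the amplitudes of the $c=1$ string~\cite{CER}. In this language, $N^t_{g,n}$ glues quantum volumes along integer lengths $p$ with the regularised weight $[p]$, and the nodes counted by $t$ are the edges of length zero.

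Our classification of the pairs with non-negative coefficients is not complete. Non-negativity holds for $(1,1)$, $(1,2)$, $(1,3)$ and $(2,1)$ by the tables in~\cite{DN,CDM}. After Theorem~\ref{thm:negative}, the pairs left undecided here are
\[
(1,4),\ (1,5),\ (1,6),\quad(2,2),\ \ldots,\ (2,5),\quad(3,1),\ \ldots,\ (3,4),\quad(4,1),\ (4,2),\quad(5,1).
\]
Corollary~\ref{cor:coefficients} reduces each to a finite computation, which we have not carried out. We have also not determined the first genus in which $\chi(\MM_{g,n})$ is negative.

\appendix
\section{Data}\label{app:data}

Put $x_i=b_i^2/4$, and let $k$ be the number of odd arguments. The subscripts $\mathrm o$ and $\mathrm e$ record whether an argument is odd or even. The tables in~\cite{DN,CDM} give
\[
\N_{0,5}=\tfrac12\sum x_i^2+2\sum_{i<j}x_ix_j+\sum c_ix_i+c,
\]
where $(c_{\mathrm o},c_{\mathrm e},c)$ is $(-,\frac72,7)$, $(\frac54,\frac12,\frac{19}{16})$ and $(\frac54,\frac72,\frac78)$ for $k=0,2,4$ respectively. By Corollary~\ref{cor:coefficients},
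\[
\N_{0,6}=\tfrac16\sum x_i^3+\tfrac32\sum_{i\neq j}x_i^2x_j+6\sum_{i<j<l}x_ix_jx_l+\sum A_ix_i^2+\sum_{i<j}B_{ij}x_ix_j+\sum C_ix_i+D .
\]
We claim that the remaining coefficients are as follows. None of them is negative.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{ccccccccc}\toprule
k&A_{\mathrm o}&A_{\mathrm e}&B_{\mathrm{oo}}&B_{\mathrm{oe}}&B_{\mathrm{ee}}&C_{\mathrm o}&C_{\mathrm e}&D\\\midrule
0&-&\frac83&-&-&9&-&\frac{109}6&34\\
2&\frac76&\frac5{12}&\frac92&\frac94&0&\frac{239}{48}&\frac{143}{48}&\frac{129}{32}\\
4&\frac5{12}&\frac76&\frac32&\frac94&9&\frac83&\frac{31}{24}&2\\
6&\frac83&-&\frac92&-&-&\frac{137}{48}&-&\frac{93}{32}\\\bottomrule
\end{array}
\]

The quadratic terms come from~\eqref{eq:degreeone}. We have $\int\kappa_1\psi_i^2=6$, and ten boundary divisors pair with $\psi_i^2$ to give $1$. So $A_i=\frac38e-\frac{13}{12}$, where $e$ counts the pairs of equal parity among the other five points. Similarly, $\int\kappa_1\psi_i\psi_j=12$ and $\int(\delta_{\mathrm{even}}+\delta_{\mathrm{odd}})\psi_i\psi_j=18$. So $B_{ij}=\frac34(e'-6)$, where $e'=\int\delta_{\mathrm{even}}\psi_i\psi_j$. To compute $e'$, split the other four points into two pairs in each of the three ways. A placement of $i$ and $j$ on the same side then counts $2$, and a placement on opposite sides counts $1$.

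For $k=0$, equation~\eqref{eq:dilaton} gives $C_{\mathrm e}=21-\frac83-\frac16$, and $D=\chi(\MM_{0,6})=34$. For $k>0$, we apply~\eqref{eq:string} with $b_1=1$. With $x=b^2/4$, the sums $\sum[a]\,(a^2/4)^j$ over $0\leq a<b$ with $a\not\equiv b\pmod 2$ are
\[
x,\qquad\tfrac12x^2-\tfrac14x,\qquad\tfrac13x^3-\tfrac5{12}x^2+\tfrac7{48}x
\]
for $j=0,1,2$ when $b$ is even. When $b$ is odd, one adds $\frac34$, $\frac1{32}$ and $-\frac1{64}$ respectively. Comparing the linear and constant terms of~\eqref{eq:string} gives the following values, which determine the rest of the table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{cccc}\toprule
k&C_{\mathrm o}+\frac14B_{\mathrm{oo}}+\frac3{32}&C_{\mathrm e}+\frac14B_{\mathrm{oe}}+\frac3{32}&D+\frac14C_{\mathrm o}+\frac1{16}A_{\mathrm o}+\frac1{384}\\\midrule
2&\frac{595}{96}&\frac{349}{96}&\frac{685}{128}\\
4&\frac{301}{96}&\frac{187}{96}&\frac{345}{128}\\
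6&\frac{391}{96}&-&\frac{485}{128}\\\bottomrule
\end{array}
\]
As a check, the values of $C_{\mathrm e}$ for $k=2$ and $k=4$ agree with those given by~\eqref{eq:dilaton}.

\end{document}
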